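\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\ceil}[1]{\ensuremath{\left \lceil {#1} \right \rceil}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}

\title{A Short Proof of the Permutation Uniformity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Cooper's theorem that every permutation has a uniform partition into a bounded number of equal intervals and a small exceptional set. A step function is corrected on one interval at a time, and the corrections stop because the harmonic series diverges. Cutting the steps into pieces of equal length then gives the partition, with no irregular pieces to count or discard. The argument yields a single exponential bound on the number of parts. We also recover Cooper's permutation regularity lemma as a consequence.
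\end{abstract}

\section{Introduction}

Szemer\'{e}di's Regularity Lemma \cite{Sz78} divides the vertices of a large graph into boundedly many classes, most pairs of which behave as though their edges had been placed at random. Cooper \cite{C06} found a counterpart for permutations, in which the classes are intervals. His main result (Theorem \ref{uniformity} below) is that, apart from a small exceptional set, the domain splits into boundedly many intervals of equal length, in each of which all long subintervals have nearly the same distribution of images. He used these ``uniform'' partitions to study pattern avoidance, pattern counts, and quasirandomness.

Cooper's proof has two stages. The first adapts the proof of the graph lemma to produce a ``regular'' partition, in which most pairs of intervals are well behaved. The second discards the intervals lying in too many irregular pairs and converts densities of pairs into distribution functions. Hoppen, Kohayakawa, and Sampaio \cite{HKS12} refined the regularity lemma, still with a bound of tower type. The simplest earlier proof known to us is that of Fox, Lov\'{a}sz, and Zhao \cite[Section 7]{FLZ17}, who obtained a single exponential bound. They regularize a function on the unit square by comparing its averages over nested grids, use a perturbation estimate to handle intervals that do not fit the grid, and then pass to matrices and permutations. This replaces Cooper's first stage, and the second is still needed to reach uniformity.

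Here we prove uniformity directly. We approximate the permutation by a step function with at most $p$ steps. Whenever the approximation is poor on an interval whose length is at least a fixed fraction of $n/p$, we correct it on that one interval. This adds at most two steps and reduces the squared error by at least a fixed multiple of $n/p$. Since $\sum 1/p$ diverges, we soon run out of such intervals, and it remains only to cut the steps into equal blocks. There are no pairs of blocks, no nested grids, no rounding of subintervals, and no count of bad blocks. The only tool is the usual identity for the mean square deviation from an average.

Greedy reduction of a squared error is the method of Frieze and Kannan \cite{FK99}, and it has close precedents in one dimension. Axenovich, Person, and Puzynina \cite{APP13} proved a regularity lemma for words by splitting every irregular factor in three; their parts have unequal lengths, and some remain irregular. H\`{a}n, Kiwi, and Pavez-Sign\'{e} \cite{HKP21} proved a weak regularity lemma for words by adding one interval at a time, with a fixed error threshold. Our contribution is to let the threshold shrink like $1/p$. This is slow enough for the process to stop, and fast enough to control {\it every} interval within a step down to a small fraction of the average step length. Equal block sizes then come at no further cost.

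The next section states both of Cooper's theorems and contains the whole proof of the main one. In Section \ref{proofsection} we deduce regularity from uniformity, reversing the original order. The last section sharpens the bound.

\section{Regularity and Uniformity} \label{uniformitysection}

The definitions are those of \cite{C06}. We identify $\mathbb{Z}_n$ with $\{0,\ldots,n-1\}$ and fix a map $\sigma : \mathbb{Z}_n \rightarrow \mathbb{Z}_n$. (Injectivity will play no role.) An {\it interval} is a nonempty set of consecutive integers. A partition $\{C_j\}_{j=0}^k$ of $\mathbb{Z}_n$ is {\it equitable} if $C_1,\ldots,C_k$ are intervals of the same length; the {\it exceptional set} $C_0$ is unrestricted.

For nonempty $S,T \subset \mathbb{Z}_n$, let $d(S,T)$ be the proportion of pairs $(x,y) \in S \times T$ with $\sigma(x) < y$. A pair $(C_s,C_t)$ is {\it $\epsilon$-regular} if $|d(I,J) - d(C_s,C_t)| \leq \epsilon$ whenever $I \subset C_s$ and $J \subset C_t$ are intervals with $|I| \geq \epsilon |C_s|$ and $|J| \geq \epsilon |C_t|$. An equitable partition is {\it $\epsilon$-regular} if $|C_0| \leq \epsilon n$ and at most $\epsilon k^2$ of the pairs $(C_s,C_t)$, $1 \leq s,t \leq k$, fail to be $\epsilon$-regular. The following result is not used in this section, and we postpone its proof.

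\begin{theorem}[Permutation Regularity] \label{regularity}
For each $m \in \mathbb{N}^+$ and $\epsilon > 0$ there are $M$ and $N$ such that, when $n \geq N$, every $\sigma : \mathbb{Z}_n \rightarrow \mathbb{Z}_n$ admits an $\epsilon$-regular partition $\{C_j\}_{j=0}^k$ with $m \leq k \leq M$.
\end{theorem}

For nonempty $S \subset \mathbb{Z}_n$ and $\alpha \in [0,1]$, put
$$
\cL(S,\alpha) = \frac{|\{x \in S : \sigma(x) < \alpha n\}|}{|S|}.
$$
A function on $[0,1]$ is always extended to $\mathbb{R}$ by making it constant on $(-\infty,0]$ and on $[1,\infty)$. We call $h$ {\it $\epsilon$-near} $f$ if
$$
f(\alpha-\epsilon) - \epsilon \leq h(\alpha) \leq f(\alpha+\epsilon) + \epsilon \qquad \mbox{for all } \alpha \in [0,1].
$$
Given $\cF = \{f_s\}_{s=1}^k$, an equitable partition is {\it $(\epsilon,\cF)$-uniform} if $|C_0| \leq \epsilon n$ and $\cL(I,\cdot)$ is $\epsilon$-near $f_s$ for every $1 \leq s \leq k$ and every interval $I \subset C_s$ with $|I| \geq \epsilon |C_s|$. We can now state the main theorem of \cite{C06}, with explicit values for its constants.

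\begin{theorem}[Permutation Uniformity] \label{uniformity}
Let $m \in \mathbb{N}^+$ and $0 < \epsilon < 1$, and set $N = m$ and $M = 4m\epsilon^{-1} \exp(\epsilon^{-5})$. When $n \geq N$, every $\sigma : \mathbb{Z}_n \rightarrow \mathbb{Z}_n$ admits an $(\epsilon,\cF)$-uniform partition $\{C_j\}_{j=0}^k$ with $m \leq k \leq M$, in which $\cF$ consists of nondecreasing $C^\infty$ functions $f_s : [0,1] \rightarrow [0,1]$.
\end{theorem}

\begin{proof}
Let $r = \ceil{1/\epsilon}$, and call $v(S) = (\cL(S,j/r))_{j=0}^r$ the {\it profile} of $S$. It is the mean, over $x \in S$, of the zero-one vectors $v(x) = v(\{x\})$. Hence, for any vector $w$,
\begin{equation} \label{mean}
\sum_{x \in S} \|v(x) - w\|^2 - \sum_{x \in S} \|v(x) - v(S)\|^2 = |S| \, \|v(S) - w\|^2,
\end{equation}
where the norm is Euclidean.

We maintain an integer $p$ and a function $g$ that assigns a profile to each point of $\mathbb{Z}_n$ and has at most $p$ {\it runs}, i.e., maximal intervals on which it is constant. Its {\it error} is $\sum_x \|v(x) - g(x)\|^2$. Start with $p = 2m$ and $g \equiv v(\mathbb{Z}_n)$. The first and last coordinates of $v(x)$ are constant and the others have variance at most $1/4$, so the initial error is at most $(r-1)n/4 < n/(4\epsilon)$. Now apply the following rule for as long as possible.
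\begin{quote}
If $g$ has a constant value $w$ on an interval $I$ with $|I| \geq \epsilon^2 n/(2p)$, and $v(I)$ differs from $w$ by more than $\epsilon$ in some coordinate, redefine $g$ to be $v(I)$ on $I$, and replace $p$ by $p+2$.
\end{quote}
This adds at most two runs. By (\ref{mean}), it lowers the error by more than
$$
\frac{\epsilon^4 n}{2p} \geq \frac{\epsilon^4 n}{4} \ln \frac{p+2}{p}.
$$
The logarithms telescope and the error is never negative, so $\ln (p/(2m)) \leq \epsilon^{-5}$ at all times. Thus the process stops, with $2m \leq p \leq 2m \exp(\epsilon^{-5})$.

Let $c = \ceil{\epsilon n/(2p)}$. Cut each run of the final $g$ into intervals of length $c$ and a remainder of at most $c-1$ points. Call these intervals $C_1,\ldots,C_k$, and let $C_0$ be the union of the remainders. Then
$$
|C_0| \leq p(c-1) < \epsilon n/2 \qquad \mbox{and} \qquad k \leq n/c \leq 2p/\epsilon \leq M.
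$$
If $c = 1$, then $k = n \geq m$. Otherwise $c \leq 2(c-1) < n/p$, and so $k > n/(2c) > p/2 \geq m$.

Finally, let $w$ be the value of $g$ on $C_s$. Since $0 = w_0 \leq \cdots \leq w_r = 1$, we may choose a nondecreasing $C^\infty$ function $f_s : [0,1] \rightarrow [0,1]$ with $f_s(j/r) = w_j$ for all $j$. (Join consecutive values by rescaled copies of a smooth step.) An interval $I \subset C_s$ with $|I| \geq \epsilon c$ has $|I| \geq \epsilon^2 n/(2p)$. As the rule no longer applies, $|\cL(I,j/r) - w_j| \leq \epsilon$ for all $j$. Given $\alpha \in [0,1]$, choose $1 \leq j \leq r$ with $(j-1)/r \leq \alpha \leq j/r$. Because $1/r \leq \epsilon$ and both $f_s$ and $\cL(I,\cdot)$ are nondecreasing,
$$
f_s(\alpha-\epsilon) - \epsilon \leq w_{j-1} - \epsilon \leq \cL(I,\alpha) \leq w_j + \epsilon \leq f_s(\alpha+\epsilon) + \epsilon,
$$
as required.
\end{proof}

\section{The Proof of Theorem \ref{regularity}} \label{proofsection}

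A sufficiently uniform partition is already regular. The reason is that $(C_s,C_t)$ can be irregular only if $f_s$ rises sharply near $C_t$, and a bounded monotone function cannot do so in many places.

\begin{proof}[Proof of Theorem \ref{regularity}]
We may assume that $\epsilon < 1$. Put $\eta = \epsilon^2/10$, and use Theorem \ref{uniformity} to obtain an $(\eta,\cF)$-uniform partition with $k \geq \max\{m,1/\eta\}$ and $k$ bounded in terms of $m$ and $\epsilon$. The common length $c$ of its intervals satisfies $(1-\eta)/k \leq c/n \leq \eta$. Write $a_t = (\min C_t)/n$, so that $y/n \in [a_t,a_t+\eta]$ for all $y \in C_t$.

Fix $s$, and let $I \subset C_s$ and $J \subset C_t$ be intervals of length at least $\epsilon c$. Since $d(I,J)$ is the mean of $\cL(I,y/n)$ over $y \in J$, uniformity gives
$$
f_s(a_t - \eta) - \eta \leq d(I,J) \leq f_s(a_t + 2\eta) + \eta.
$$
The same bounds apply to $d(C_s,C_t)$, and $2\eta \leq \epsilon/2$. Therefore $(C_s,C_t)$ is $\epsilon$-regular provided that
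$$
\Delta_t = f_s(a_t+2\eta) - f_s(a_t-\eta)
$$
is at most $\epsilon/2$. The $a_t$ are at least $c/n$ apart, so no real number lies in more than $3\eta k/(1-\eta) + 1 \leq 5 \eta k$ of the intervals $[a_t-\eta,a_t+2\eta]$. As $f_s$ is nondecreasing and rises by at most $1$ in all, $\sum_t \Delta_t \leq 5 \eta k$. Hence $\Delta_t > \epsilon/2$ for at most $10 \eta k/\epsilon = \epsilon k$ indices $t$. Summing over $s$, we find at most $\epsilon k^2$ irregular pairs, while $|C_0| \leq \eta n \leq \epsilon n$.
\end{proof}

\section{Concluding Remarks}

We chose squared error because it needs no outside facts. Measuring the same process by entropy, a familiar alternative in regularity arguments (see Tao \cite{T06}), improves the bound in Theorem \ref{uniformity} to
$$
M = 4m \epsilon^{-1} \ceil{1/\epsilon}^{2/\epsilon^4}.
$$
To see this, associate with a profile $w$ the probability distribution $\pi_w(j) = w_j - w_{j-1}$ on $\{1,\ldots,r\}$. Let $\chi(x)$ be the index $j$ with $(j-1)/r \leq \sigma(x)/n < j/r$, and take the error of $g$ to be $-\sum_x \ln \pi_{g(x)}(\chi(x))$. This is nonnegative, and it is finite because $g(x)$ is always the profile of a set containing $x$. Initially it is $n$ times the entropy of $\pi_{v(\mathbb{Z}_n)}$, and so at most $n \ln r$. One use of the rule lowers it by $|I| \, D(\pi_{v(I)} \| \pi_w)$, where $D(\pi\|\pi^\prime) = \sum_j \pi(j) \ln (\pi(j)/\pi^\prime(j))$. Pinsker's inequality \cite[Lemma 11.6.1]{CT06} states that $D(\pi\|\pi^\prime) \geq 2(\pi(A)-\pi^\prime(A))^2$ for every event $A$. Applied to the events $\{1,\ldots,j\}$, it shows that the decrease is at least
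$$
2\epsilon^2 |I| \geq \frac{\epsilon^4 n}{p} \geq \frac{\epsilon^4 n}{2} \ln \frac{p+2}{p}.
$$
Thus $p \leq 2m r^{2/\epsilon^4}$ throughout, and the rest of the proof is unchanged. We do not know whether this bound has the right order in the exponent.

Our argument is aimed at uniform partitions. For regular partitions, the result of Fox, Lov\'{a}sz, and Zhao \cite{FLZ17} remains more general than Theorem \ref{regularity}: it applies to all matrices with entries in $[0,1]$ and needs no exceptional set, whereas Section \ref{proofsection} relies on the monotonicity of $\cL(S,\cdot)$.

\end{document}
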